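# Effective Resistance Clustering using Bottleneck Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the clustering theorem of Alev, Anari, Lau and Oveis Gharan, including its running time. For every weighted graph $G=(V,E,w)$ and every $\delta\ge1$, a randomized algorithm finds a partition $V_1,\dots,V_h$ of $V$ such that

- the edges between clusters have total weight at most $14\,w(E)/\delta$;
- each induced subgraph $G[V_i]$ has effective resistance diameter at most $32\,\delta^2\,|V|/w(E)$.

The original theorem has $\delta^3$ in place of $\delta^2$.

The resistance bound comes from one application of Cauchy–Schwarz to the sweep cuts of an arbitrary vector. The vector need not be an electric potential, so the error of the Laplacian solver needs no perturbation analysis. The bound on the deleted weight comes from counting how often a cluster can be split into two large parts.

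## 1 Introduction

Many graph algorithms first discard a small share of the edges, so that the rest falls into well connected pieces. If the pieces must have small diameter or large conductance, this costs a factor of $\log n$ in the worst case. Measuring connectivity by effective resistance avoids that loss, and we give a short proof of this fact. Notation is collected in Section 2.

**Effective Resistance Decompositions:** Alev, Anari, Lau and Oveis Gharan [AALO18, Theorem 3] showed how to delete an $O(1/\delta)$ fraction of the edge weight and obtain clusters of resistance diameter $O(\delta^3 n/w(E))$. Their algorithm takes time $\widetilde O\big(mn\log\frac{w(E)}{\min_e w(e)}\big)$. It finds two distant vertices, sweeps the electric potential between them, and recurses on a cut whose weight is small compared with the $3/4$ power of its volume. We keep this scheme.

Their analysis has three parts:

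1. Conservation of current and Markov's inequality show that the level sets of the potential double in volume at a controlled rate.
2. Low degree vertices are pruned, and the other deleted edges are paid for with tokens.
3. An appendix repeats the first part for a potential known to inverse polynomial accuracy.

**Regularized Volumes:** The closest later work, and the simplest earlier proof we know of, is by Peng, Sachdeva, Zhang and Zhao [PSZZ26]. They replace the pruning by a self-loop at every vertex, and they charge deleted edges to a concave potential function of the cluster volumes. They also obtain a nearly linear dependence on $\delta$.

Their clustering procedure is stated for an exact farthest pair and exact potentials, and is analyzed through the current leaving the level sets. Their nearly linear time algorithm, for a nested variant of the problem, uses decremental expander decompositions and dynamic PageRank. Our comparison is based on their Section 2 and Algorithm 7.1, not on the detailed proofs in their Section 7.

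**Isoperimetry and Resistance:** It is classical that isoperimetric inequalities control resistance [Var85, Tho92, BK05, LMS08]. Summing over level sets and applying Cauchy–Schwarz is also the usual way to prove Cheeger's inequality [Dod84, AM85]. Theorem 1 below is an instance of this method, and we claim no novelty for the method itself.

### 1.1 Our Results

Let $H$ be a connected weighted graph and let $x$ be any real vector on its vertices. Number the vertices $1,\dots,k$ so that $x(1)\ge\dots\ge x(k)$, breaking ties arbitrarily. For $1\le j<k$, the $j$-th *sweep cut* separates $\{1,\dots,j\}$ from $\{j+1,\dots,k\}$. Call its weight $c_j$.

The *bottleneck* of an edge is the smallest weight of a sweep cut containing it:
$$\beta(ab)=\min_{a\le j<b}c_j\qquad(a<b).$$

Our technical tool is the following inequality, in which $L$ is the Laplacian of $H$.

**Theorem 1.** *For every connected weighted graph $H$ and every vector $x$,*
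$$\big(x(1)-x(k)\big)^2\ \le\ x^\top Lx\cdot\sum_{e\in E(H)}\frac{w(e)}{\beta(e)^2}.$$

Now fix $G$ and $\delta\ge1$, and put
$$g(t)=\frac{(1+t)^{3/4}}{\delta}.$$
Call a cut $(S,C\setminus S)$ of a set $C\subseteq V$ *light* if both sides are nonempty and
$$w(S,C\setminus S)\ \le\ g\big(\min\{\operatorname{vol}(S),\operatorname{vol}(C\setminus S)\}\big).$$
The offset $1$ in $g$ takes care of low degrees, as the self-loops do in [PSZZ26]. Write $\Lambda=1+\log\frac{w(E)}{\min_e w(e)}$.

**Corollary 2.** *Let $G[C]$ be connected, with $|C|\ge2$. A randomized algorithm running in time $\widetilde O(m\Lambda)$ returns either a light cut of $C$ or nothing. If $\mathcal R_{diam}(G[C])>64\,\delta^2$, it returns a light cut with probability at least $1-n^{-3}$.*

Splitting along light cuts for as long as we find them gives the decomposition.

**Theorem 3 (Main).** *Given a weighted undirected graph $G=(V,E,w)$ and $\delta\ge1$, a randomized algorithm running in time $\widetilde O(mn\Lambda)$ finds a partition $V_1,\dots,V_h$ of $V$ with*
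$$w\Big(E-\bigcup_{i=1}^h E(V_i)\Big)\le\frac{14\,w(E)}{\delta}.\tag{loss bound}$$
*With probability at least $1-1/n$, every $i$ satisfies*
$$\mathcal R_{diam}(G[V_i])\le 32\,\delta^2\cdot\frac{n}{w(E)}.\tag{resistance bound}$$

Since $\delta^2\le\delta^3$, this contains the main theorem of [AALO18].

Theorem 1 replaces both the first and the third part of their analysis, because it applies directly to whatever vector the solver returns. A count of splits (Claim 9) replaces the second part. The proof follows no current across level sets, and it needs no pruning, self-loops, tokens or potential function.

Two remarks, not needed for Theorem 3, show that the same steps also yield the mild expansion theorem of [AALO18] and a nearly linear trade-off as in [PSZZ26].

## 2 Preliminaries

Edge weights are positive, $n=|V|$, and $m=|E|\ge1$. We write $E(S)$ for the set of edges inside $S$, and $w(S,T)$ for the total weight of the edges between disjoint sets $S$ and $T$.

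The weighted degree $\deg(v)$ and the volume $\operatorname{vol}(S)=\sum_{v\in S}\deg(v)$ are always measured in the input graph $G$. Arithmetic operations have unit cost, and $\widetilde O$ hides powers of $\log n$.

### 2.1 Energy and Effective Resistance

Let $H$ be a connected weighted graph with Laplacian $L$. The energy of a vector $x$ is
$$\|x\|_L^2=x^\top Lx=\sum_{uv\in E(H)}w(uv)\,\big(x(u)-x(v)\big)^2 .$$
The electric potential between $s$ and $t$ is $p=L^\dagger(e_s-e_t)$. It satisfies
$$x^\top Lp=x(s)-x(t)\ \text{ for every }x,\qquad \mathsf{Reff}(s,t)=p(s)-p(t)=\|p\|_L^2. \tag{2.1}$$
Effective resistance is a metric [KR93], and $\mathcal R_{diam}(H)$ is its diameter. We abbreviate
$$Q(x)=\frac{(\max x-\min x)^2}{\|x\|_L^2},$$
with $Q(x)=0$ for constant $x$. By (2.1), $Q(p)\ge\mathsf{Reff}(s,t)$.

### 2.2 Laplacian Algorithms

We use two standard randomized algorithms, and only for the sake of the running time. In both, $H$ is a connected subgraph of $G$.

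**Lemma 4** (Spielman–Teng [ST14], with accuracy $1/3$). *Given $b\perp\mathbf 1$, one can compute in time $\widetilde O(m)$ a vector $x$ that, with constant probability, satisfies $\|x-L^\dagger b\|_L\le\frac13\|L^\dagger b\|_L$.*

**Lemma 5** (Spielman–Srivastava [SS11, Theorem 2], with accuracy $1/3$). *One can compute in time $\widetilde O(m\Lambda)$ points $z_v\in\mathbb R^{O(\log n)}$ that, with constant probability, satisfy*
$$\tfrac23\,\mathsf{Reff}(u,v)\le\|z_u-z_v\|^2\le\tfrac43\,\mathsf{Reff}(u,v)\qquad\text{for all }u,v\in V(H).$$

## 3 From Sweep Cuts to Resistance Bounds

This section proves Theorem 1 and Corollary 2.

*Proof of Theorem 1.* Each $c_j$ is positive because $H$ is connected. Distribute the gap $x(j)-x(j+1)\ge0$ over the edges of the $j$-th sweep cut, in proportion to their weights. An edge $ab$ with $a<b$ lies in that cut exactly when $a\le j<b$. Hence
$$x(1)-x(k)=\sum_{\substack{ab\in E(H)\\ a<b}}\ \sum_{j=a}^{b-1}\frac{w(ab)}{c_j}\big(x(j)-x(j+1)\big)\ \le\sum_{\substack{ab\in E(H)\\ a<b}}\frac{w(ab)}{\beta(ab)}\big(x(a)-x(b)\big).$$
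Cauchy–Schwarz completes the proof. ∎

### 3.1 Finding a Light Cut

*Proof of Corollary 2.* Let $H=G[C]$. We first show that, for every vector $x$ on $C$,
$$\text{no sweep cut of }x\text{ is light}\quad\Longrightarrow\quad Q(x)\le4\delta^2. \tag{3.1}$$

Put $A_a=\operatorname{vol}(\{1,\dots,a\})$ and $B_b=\operatorname{vol}(\{b,\dots,k\})$. If a sweep cut contains the edge $ab$, where $a<b$, then its two sides have volumes at least $A_a$ and $B_b$. The cut is not light and $g$ is increasing, so $\beta(ab)\ge\min\{g(A_a),g(B_b)\}$.

The edges at any vertex $a$ weigh at most $\deg(a)$ in total. Theorem 1 therefore gives
$$Q(x)\ \le\sum_{\substack{ab\in E(H)\\a<b}}\frac{w(ab)}{\beta(ab)^2}\ \le\ \sum_{a=1}^k\frac{\deg(a)}{g(A_a)^2}+\sum_{b=1}^k\frac{\deg(b)}{g(B_b)^2}. \tag{3.2}$$
Since $\deg(a)=A_a-A_{a-1}$, the first sum on the right is a lower Riemann sum of the decreasing function $g^{-2}$. So is the second. Each is thus at most
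$$\int_0^\infty\frac{dt}{g(t)^2}=2\delta^2,$$
which proves (3.1).

Taking $x$ to be the potential between a farthest pair already shows that a light cut exists whenever $\mathcal R_{diam}(H)>4\delta^2$. To find one quickly, any vector with a comparable value of $Q$ will do. We choose the pair of vertices as in [AALO18].

**Lemma 6.** *In time $\widetilde O(m\Lambda)$ one can compute a vector $x$ such that $Q(x)\ge\mathcal R_{diam}(H)/16$ with probability at least $1-n^{-3}$.*

*Proof.* Fix $s\in C$. Run Lemma 5 and choose $t\ne s$ maximizing $\|z_s-z_t\|$. Then run Lemma 4 with $b=e_s-e_t$ to get $x$.

Suppose both calls succeed. By Lemma 5 and the triangle inequality,
$$R:=\mathsf{Reff}(s,t)\ \ge\ \tfrac12\max_v\mathsf{Reff}(s,v)\ \ge\ \tfrac14\,\mathcal R_{diam}(H).$$
Let $p$ be the exact potential, so that $\|p\|_L=\sqrt R$ and $\|x-p\|_L\le\frac13\sqrt R$. By (2.1) and Cauchy–Schwarz,
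$$x(s)-x(t)=R+(x-p)^\top Lp\ \ge\ \tfrac23R,\qquad\|x\|_L\le\tfrac43\sqrt R .$$
Hence $Q(x)\ge R/4\ge\mathcal R_{diam}(H)/16$. This happens with constant probability, so we make $O(\log n)$ independent trials and keep the vector with the largest $Q$. ∎

The algorithm sorts this vector and returns a light sweep cut if there is one. Moving one vertex across the cut at a time tests all sweep cuts in $O(m)$ time. If $\mathcal R_{diam}(H)>64\delta^2$ and Lemma 6 succeeds, then $Q(x)>4\delta^2$, and (3.1) guarantees a light sweep cut. ∎

**Remark 7.** The same computation proves [AALO18, Theorem 1]. Let $G$ be connected and $0<\varepsilon\le\frac12$. Suppose that $w(S,V\setminus S)\ge c\operatorname{vol}(S)^{1/2+\varepsilon}$ whenever $\operatorname{vol}(S)\le\operatorname{vol}(V)/2$.

Apply (3.2) to the potential between $s$ and $t$, with $c\,y^{1/2+\varepsilon}$ in place of $g(y)$. By the maximum principle we may number $s$ first and $t$ last. In each sum, keep the term of $s$ or $t$ respectively and bound the other terms by an integral. This gives
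$$\mathsf{Reff}(s,t)\le\frac1{c^2}\Big(1+\frac1{2\varepsilon}\Big)\Big(\frac1{\deg(s)^{2\varepsilon}}+\frac1{\deg(t)^{2\varepsilon}}\Big).$$

## 4 Decomposition along Light Cuts

*Proof of Theorem 3.* Both bounds are invariant under scaling of the weights, so assume that $\operatorname{vol}(V)=2w(E)=n$. We must then delete weight at most $7n/\delta$ and obtain resistance diameter at most $64\delta^2$. Run the following procedure on $V$.

> **Algorithm 8 (Light Cut Partitioning).**
> **Input:** a set $C\subseteq V$. **Output:** a partition of $C$.
>
> 1. If $|C|=1$, return $\{C\}$.
> 2. If $G[C]$ is disconnected, recurse on its components.
> 3. Otherwise apply Corollary 2. If it finds a light cut, split $C$ along it and recurse on both sides. If not, return $\{C\}$.

There are fewer than $2n$ calls, each taking time $\widetilde O(m\Lambda)$ apart from an initial $O(n)$. This gives the running time. By Corollary 2 and a union bound, all output clusters have resistance diameter at most $64\delta^2$, except with probability $2n\cdot n^{-3}\le1/n$.

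It remains to bound the loss. Edges are deleted only in Step 3, which makes $r<n$ splits. For each split record the smaller of the volumes of its two sides, and sort these numbers as $M_1\ge\dots\ge M_r$. The following count is a folklore property of binary trees.

**Claim 9.** *$M_i\le\operatorname{vol}(V)/i$ for every $i$.*

*Proof.* Go through the splits corresponding to $M_1,\dots,M_i$ in the order in which they were made. Maintain a family of disjoint sets, initially empty. When a set $C$ is split, discard the member of the family containing $C$, if there is one, and insert the two sides of $C$.

A set created earlier either contains $C$ or is disjoint from it, so the family stays disjoint. It grows at every step. We end with at least $i$ disjoint sets, each of volume at least $M_i$. ∎

Every split is light, and $1+n/i\le 2n/i$. The deleted weight is therefore at most
$$\sum_{i=1}^{r}g(M_i)\ \le\ \frac1\delta\sum_{i=1}^{n}\Big(\frac{2n}{i}\Big)^{3/4}\ \le\ \frac{(2n)^{3/4}\cdot4n^{1/4}}{\delta}\ \le\ \frac{7n}{\delta}.$$
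This proves Theorem 3. ∎

**Remark 10.** With the regularized volume of [PSZZ26], the same two steps give a nearly linear trade-off in the same running time. Keep the scaling above, let $\mu(S)=|S|+\operatorname{vol}(S)$, and fix $\frac34\le q<1$. Call a cut light if its weight is at most $\min\{\mu(S),\mu(C\setminus S)\}^q/\delta$. Claim 9 holds for $\mu$, and $\mu(V)=2n$, so the loss is at most $2n/((1-q)\delta)$.

Suppose that no sweep cut of $x$ is light, and put $K=\delta^{1/q}$. Assign each edge to a sweep cut attaining its bottleneck. By symmetry, at the price of a factor $2$, consider only cuts $j$ for which $\{1,\dots,j\}$ is the side of smaller $\mu$. Their contributions to the sum in Theorem 1 are as follows.

- The edges assigned to cut $j$ weigh at most $c_j$, so they contribute at most $1/c_j\le\delta j^{-q}$. The total over $j\le K$ is at most $K/(1-q)$.
- An edge $ab$ with $a<b$ that is assigned to a cut $j>K$ has $\beta(ab)\ge(K+A_a)^q/\delta$. These edges contribute at most $\delta^2\int_0^\infty(K+t)^{-2q}\,dt\le2K$.

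By Lemma 6, the clusters have resistance diameter $O(K/(1-q))$. For large $\gamma$, take $\delta=\Theta(\gamma\log\gamma)$ and $q=1-1/\ln\delta$. This deletes at most a $1/\gamma$ fraction of the weight and, after undoing the scaling, gives resistance diameter $O(\gamma\log^2\gamma\cdot n/w(E))$.

## 5 Conclusions and Open Problems

The clustering theorem comes down to two convergence conditions on the threshold $g$. Theorem 1 bounds the resistance when $\int^\infty g(t)^{-2}\,dt$ converges, and Claim 9 bounds the loss when $\int^\infty g(t)\,t^{-2}\,dt$ converges. Any exponent strictly between $1/2$ and $1$ meets both. We close with two questions.

1. A long unweighted path shows that deleting a $1/\gamma$ fraction of the weight cannot guarantee resistance diameter better than $\Omega(\gamma\, n/w(E))$. Can the factor $\log^2\gamma$ in Remark 10 be removed?
2. Theorem 1 accepts any vector. Can the vector of Lemma 6 be updated cheaply after an unbalanced split, so that Algorithm 8 itself runs in nearly linear time?
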